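\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\X}{\mathcal X}
\newcommand{\Cu}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\db}{\bar\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{Hthm}{Hodge Theorem}

\begin{document}
\title[Hodge decomposition via the Poisson integral]
{Explicit Hodge decomposition on curves via the Poisson integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by one-variable methods, of the Henkin--Polyakov formula for the
Hodge decomposition on a compact Riemann surface, and correct one coefficient in it.
\end{abstract}

\maketitle

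\section{Introduction}

Let $\X$ be a smooth connected projective curve of genus $g$ with a Hermitian metric.
Write $\E^{(0,1)}(\X)$ for its smooth $(0,1)$-forms, with the scalar product
$\langle\phi,\psi\rangle=-i\int_\X\phi\wedge\bar\psi$. The operators studied here are defined
by the following classical statement (see \cite[\S0.6]{GH}).

\begin{Hthm}
Let $H_1$ be the orthogonal projection of $\E^{(0,1)}(\X)$ onto the antiholomorphic forms,
and let $R_1=\db^*G_1$, where $G_1$ is the Green operator of the $\db$-Laplacian. Then every
$\phi\in\E^{(0,1)}(\X)$ satisfies
\begin{equation}\label{Hodge}
\phi=\db R_1[\phi]+H_1[\phi].
\end{equation}
\end{Hthm}

The Hilbert space proof gives no formula for $R_1$. With the inverse conductivity problem in
view, Henkin and Polyakov \cite[Theorem 2]{HP2} expressed $R_1$ through $H_1$ and two integral
operators $I$, $L$ built from the equation of a nodal plane model of $\X$. Their proof rests on
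the homotopy formula of \cite{HP1} for Coleff--Herrera residual currents on complete
intersections. It also uses an isomorphism between residual and sheaf cohomology, and a
comparison of the arithmetic and geometric genera.

The purpose of this article is to prove their formula, for every $\X$ and with the same
operators $I$ and $L$, without any of these tools. The operators are defined by integrals over
tubes in the unit sphere of $\C^3$. We observe that along each circle
$\{\lambda\zeta:|\lambda|=1\}$ the denominator in $I$ is that of the Poisson kernel. Integration
over the circle leaves a kernel in closed form, whose singular part is the logarithmic
derivative of the squared chordal distance, also at the nodes. Stokes' formula on $\X$ then gives
the homotopy formula (Theorem~\ref{Homotopy}) and the main result (Theorem~\ref{Main}).
We neither use nor reprove the higher-dimensional Theorem~1 of \cite{HP2}.

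One correction is unavoidable. The coefficients that account for the nodes are defined in
\cite{HP2} as scalar products with $\phi$, and they have to be scalar products with $L[\phi]$.
Theorem~\ref{Main} is stated with this change. In Section~\ref{Printed} we compute the exact
error term of the uncorrected formula. It vanishes if $g=0$ or there are no nodes, and in every
other case it is nonzero for some admissible choice of the data. All references to \cite{HP2}
are to the arXiv text.

Cauchy kernels on curves go back to Weierstrass and to Behnke and Stein \cite{BS}; see
\cite{Be} for algebraic formulas. The closest earlier works, besides \cite{HP1,HP2}, are those of
Henkin and Andersson. Henkin \cite[\S1]{He} shrank a tube to obtain a Cauchy-type kernel on a
smooth affine plane curve. Andersson \cite{An} constructed Koppelman formulas on arbitrary
projective varieties from residue currents and weights, and he credits the case of smooth plane
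curves to Helgesson. Our functions $\alpha$ and $\beta$ are the scalar parts of his weights, and
we do not claim that kernels of this shape are new. What we add is the evaluation of the
operators of \cite{HP2} and the direct proof of their properties. The auxiliary functions $f_\nu$
and the final step in Section~\ref{Decomposition} are taken from \cite{HP2}.

\section{Homotopy formula on a nodal plane curve.}\label{Kernel}

Fix a birational immersion $\varrho:\X\to\Cu=\{P=0\}\subset\CP^2$, where $P$ is irreducible of
degree $d$ and $\Cu$ has $r\geq0$ nodes and no other singularities. Such an immersion always
exists \cite[IV.3]{Ha}. Let $N=\{p_1^{(\nu)},p_2^{(\nu)}\}_{\nu=1}^r\subset\X$ consist of the pairs of
points over the nodes. The \emph{jumps} of a function $u$ on $\X$ are the numbers
$u(p_2^{(\nu)})-u(p_1^{(\nu)})$. We represent points of $\X$ by vectors $\zeta,z\in\C^3\setminus0$,
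using local holomorphic lifts of $\varrho$. The products $x\cdot y$ and $x\times y$ are complex
bilinear.

Let $Q$ be any triple of polynomials in $(\zeta,z)$, homogeneous of degree $d-1$, such that
\begin{equation}\label{Q}
P(\zeta)-P(z)=Q(\zeta,z)\cdot(\zeta-z).
\end{equation}
Differentiation gives $Q(\zeta,\zeta)=\nabla P(\zeta)$. We write $Q=\sum_{j=0}^{d-1}Q_j$, where
$Q_j$ is homogeneous of degree $j$ in $z$.

Given $\phi\in\E^{(0,1)}(\X)$, let $\Phi$ be a smooth $(0,1)$-form near $\Cu$ with
$\varrho^*\Phi=\phi$, and let $\Gamma_\epsilon=\{|\zeta|=1,\ |P(\zeta)|=\epsilon\}$. For a unit vector $z$
over a smooth point of $\Cu$, the operators of \cite{HP2} are
\begin{equation}\label{Tubes}
\begin{aligned}
I[\phi](z)&=c\lim_{\epsilon\to0}\int_{\Gamma_\epsilon}\frac{\Phi(\zeta)}{P(\zeta)}\wedge
\frac{\det[\bar z,\bar\zeta,Q]}{(\bar z\cdot\zeta-1)(1-\bar\zeta\cdot z)}\,\omega(\zeta),\\
L[\phi](z)&=\sum_{k=0}^{d-3}c_k\lim_{\epsilon\to0}\int_{\Gamma_\epsilon}(\bar z\cdot\zeta)^k
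\frac{\Phi(\zeta)}{P(\zeta)}\wedge\det[\bar z,Q,d\bar z]\wedge\omega(\zeta),
\end{aligned}
\end{equation}
where $\omega(\zeta)=d\zeta_0\wedge d\zeta_1\wedge d\zeta_2$. Following the convention of
\cite[\S3]{HP1}, small neighborhoods of the nodes are deleted first and are shrunk after
$\epsilon\to0$. The constants are $c=\pm(2\pi i)^{-3}$ and $c_k=\pm(k+1)(2\pi i)^{-3}$, with signs
depending on orientation conventions. They are not displayed in \cite{HP2}, but the
normalization is forced: by \eqref{Formula} below, only one value of $c$ makes $1-\db I$ an operator of
finite rank.

To write these operators on $\X$ we need the Poincar\'e residue $\sigma$. The vectors $\zeta$ and
$d\zeta$ are both annihilated by $\nabla P(\zeta)$, so the equality
\begin{equation}\label{sigma}
\zeta\times d\zeta=\nabla P(\zeta)\,\sigma
\end{equation}
defines a holomorphic $1$-form $\sigma$ on $\X\setminus N$, of homogeneity $3-d$. In a chart
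$\zeta=(1,x,y)$ it is characterized by $\sigma\wedge dP=dx\wedge dy$. Near a node, choose local coordinates in
which $P=xy$. Then $\sigma$ equals $\gamma\,dx/x$ on one branch and $-\gamma\,dy/y$ on the other, where $\gamma$
is the Jacobian of the change of coordinates. So if $A$ is a homogeneous polynomial of degree $d-3$, then
$A\sigma$ is a meromorphic form on $\X$ with at most simple poles, all in $N$, and with opposite residues
at the points of each pair. By Stokes' formula, for every smooth function $u$,
\begin{equation}\label{Residues}
\int_\X A\sigma\wedge\db u=2\pi i\sum_{\nu=1}^r
\bigl(u(p_2^{(\nu)})-u(p_1^{(\nu)})\bigr)\operatorname{Res}_{p_2^{(\nu)}}A\sigma.
\end{equation}

For $z\neq0$ put $z^*=\bar z/|z|^2$, and let
$$\alpha=\zeta^*\cdot z,\qquad\beta=z^*\cdot\zeta,\qquad
\delta=\sqrt{1-\alpha\beta}=\frac{|\zeta\times z|}{|\zeta|\,|z|}.$$
Thus $\delta$ is the chordal distance in $\CP^2$. Our kernels are
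\begin{align}
\kappa(\zeta,z)&=\frac{\det[z^*,\zeta^*,V]}{\delta^2},\quad\text{where}\quad
V=\alpha Q_0+\sum_{j=1}^{d-1}\beta^{j-1}Q_j,\label{kappa}\\
\Lambda(\zeta,z)&=\sum_{k=0}^{d-3}(k+1)\beta^k\det[z^*,\db z^*,Q_{k+2}].\label{Lambda}
\end{align}
Both have homogeneity $d-3$ in $\zeta$ and $0$ in $z$. The kernel $\Lambda$ is a \emph{polynomial} in $\zeta$
whose coefficients are smooth $(0,1)$-forms in $z$. We always take these coefficients outside
integrals in $\zeta$.

\begin{theorem}\label{Homotopy}
Let $\phi\in\E^{(0,1)}(\X)$. Then
\begin{itemize}
\item[(i)] the operators \eqref{Tubes} are given by the absolutely convergent integrals
\begin{equation}\label{IL}
I[\phi](z)=\frac1{2\pi i}\int_\X\kappa(\cdot,z)\,\sigma\wedge\phi,\qquad
L[\phi](z)=-\frac1{2\pi i}\int_\X\Lambda(\cdot,z)\,\sigma\wedge\phi;
\end{equation}
\item[(ii)] these integrals are smooth on all of $\X$, the function $I[\phi]$ has zero jumps, and
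\begin{equation}\label{Formula}
\phi=\db I[\phi]+L[\phi];
\end{equation}
\item[(iii)] a smooth function $u$ satisfies $L[\db u]=0$ iff it has zero jumps.
\end{itemize}
\end{theorem}

The proof uses two lemmas. The first represents $\kappa$ as a Poisson integral.

\begin{lemma}\label{Poisson}
If $\zeta,z\in\C^3$ are linearly independent, then
\begin{equation}\label{Circle}
\kappa(\zeta,z)=\frac1{2\pi i}\int_{|\lambda|=|z|/|\zeta|}
\frac{\det[z^*,\zeta^*,Q(\lambda\zeta,z)]}{(1-\lambda\beta)(\lambda-\alpha)}\,\lambda^{2-d}\,d\lambda.
\end{equation}
On $\X\times\X$ we have $\db_z\kappa=\Lambda$ wherever $\delta\neq0$.
\end{lemma}

\begin{proof}
We have $\lambda^{2-d}Q(\lambda\zeta,z)=\sum_j\lambda^{1-j}Q_j$. The point $\alpha$ is inside the
circle and $1/\beta$ is outside. Hence
$$\frac1{2\pi i}\int\frac{\lambda^{1-j}\,d\lambda}{(1-\lambda\beta)(\lambda-\alpha)}
=\begin{cases}\alpha/\delta^2,&j=0,\\ \beta^{j-1}/\delta^2,&j\geq1,\end{cases}$$
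by Cauchy's formula, applied in the second case after replacing $\lambda$ by $1/\lambda$.
This proves \eqref{Circle}.

Now let $P(\zeta)=P(z)=0$. We differentiate \eqref{Circle} in $z$, keeping the contour fixed. Put
$w=\lambda\zeta-z$ and $Q=Q(\lambda\zeta,z)$, and abbreviate $u=z^*$, $u'=\db z^*$, $v=\zeta^*$. Then
$$Q\cdot w=0,\qquad u\cdot w=\lambda\beta-1,\qquad v\cdot w=\lambda-\alpha,$$
and $Q,w,v$ are holomorphic in $z$. Take the product of $w$ with Cramer's identity
$$\det[u',v,Q]\,u-\det[u,v,Q]\,u'+\det[u,u',Q]\,v-\det[u,u',v]\,Q=0.$$
The last term drops out, and the quotient rule gives
$$\db_z\frac{\det[u,v,Q]}{(u\cdot w)(v\cdot w)}=-\frac{\det[u,u',Q]}{(u\cdot w)^2}.$$
Therefore
$$\db_z\kappa=\frac1{2\pi i}\int\sum_j\frac{\det[z^*,\db z^*,Q_j]}{(1-\lambda\beta)^2}\,
\lambda^{1-j}\,d\lambda.$$
The only pole inside the contour is $\lambda=0$. Since
$(1-\lambda\beta)^{-2}=\sum_k(k+1)\beta^k\lambda^k$, the residue there is \eqref{Lambda}.
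\end{proof}

The second lemma describes the singularity of $\kappa\sigma$, uniformly up to the nodes.

\begin{lemma}\label{Singularity}
On $\X\times\X$ we have
\begin{equation}\label{Log}
\kappa\sigma=\partial_\zeta\log\delta^2+h\sigma,
\end{equation}
where $h(\zeta,z)$ is bounded for $|\zeta|=|z|=1$. Moreover, the forms
$\kappa(\cdot,z)\sigma$, $z\in\X$, are bounded in $L^{3/2}(\X)$.
\end{lemma}

\begin{proof}
By \eqref{sigma} and Lagrange's identity,
$$\det[z^*,\zeta^*,\alpha\nabla P(\zeta)]\,\sigma
=\alpha\,(z^*\times\zeta^*)\cdot(\zeta\times d\zeta)
=\alpha\,(\beta\,\zeta^*\cdot d\zeta-z^*\cdot d\zeta)=\partial_\zeta\delta^2.$$
So \eqref{Log} holds with $h=\det[z^*,\zeta^*,V-\alpha\nabla P(\zeta)]/\delta^2$. To estimate $h$,
choose unit representatives with $\alpha=\beta\geq0$. Then $|z^*\times\zeta^*|=\delta$ and
$|\zeta-z|^2=2(1-\alpha)\leq2\delta^2$. The vector $V-\alpha\nabla P(\zeta)$ is a polynomial in
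$\zeta,z,\alpha$ that vanishes for $z=\zeta$, $\alpha=1$. It is therefore $O(\delta)$, and $h$ is bounded.

The displayed identity also gives $|\partial_\zeta\log\delta^2|\leq C/\delta$. Cover $\X$ by finitely many
closed coordinate discs on which $\varrho$ is bi-Lipschitz. On each of them
$\delta(s,z)\geq|s-s_0|/C$, where $s_0$ minimizes $\delta(\cdot,z)$ on the disc. Thus $1/\delta$ is
bounded in $L^{3/2}$, uniformly in $z$. Finally, $\sigma\in L^{3/2}$ because its poles are simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Homotopy}]
(i) The set $\Gamma_\epsilon$ is a circle bundle over $T_\epsilon=\{|P(\zeta)|=\epsilon|\zeta|^d\}\subset\CP^2$.
Write its points as $\lambda\zeta$, where $|\lambda|=1$ and $\zeta$ is a local section. Up to a term without
$d\lambda$, which does not contribute, $\omega/P$ becomes $\lambda^{2-d}d\lambda\wedge\Omega/P(\zeta)$. Here
$\Omega$ is the contraction of $\omega$ with the Euler field, so that $\Omega=dx\wedge dy$ for $\zeta=(1,x,y)$.
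The remaining fraction in the first integral of \eqref{Tubes} becomes
$$\frac{\bar\lambda\det[z^*,\zeta^*,Q(\lambda\zeta,z)]}{(\lambda\beta-1)(1-\bar\lambda\alpha)}
=-\frac{\det[z^*,\zeta^*,Q(\lambda\zeta,z)]}{(1-\lambda\beta)(\lambda-\alpha)}.$$
By \eqref{Circle}, this integral equals $\pm2\pi i\int_{T_\epsilon}\kappa\,\Phi\wedge\Omega/P$.

It remains to take the usual Leray residue. Near a smooth point of $\Cu$ use holomorphic coordinates $(s,P)$,
and parametrize $T_\epsilon$ by $s$ and $\theta=\arg P$. As $\epsilon\to0$, the form
$\Phi\wedge\Omega/P$ tends uniformly to $i\,\phi\wedge\sigma\wedge d\theta$. By \eqref{kappa} we have
$|\kappa|\leq C/\delta$ for all unit vectors, and in a chart containing $z$ this is at most $C'/|s-s(z)|$.
Dominated convergence gives the limit $\pm(2\pi i)^2\int\kappa\sigma\wedge\phi$ outside the deleted neighborhoods, and
Lemma~\ref{Singularity} allows us to shrink them.

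In the $k$-th integral for $L$, integration in $\lambda$ retains only the component $Q_{k+2}$ of $Q$.
The same passage to the limit, now with a smooth kernel, gives the $k$-th term of \eqref{Lambda}.

(ii) The form $L[\phi]$ is smooth by \eqref{Lambda}. The kernel $\kappa(\zeta,z)$ depends only on
$\varrho(z)$, and does so continuously where $\delta\neq0$. By Lemma~\ref{Singularity} the integrands in $I[\phi]$ are
uniformly integrable. So $I[\phi]$ is a continuous function of $\varrho(z)\in\Cu$, and in particular it has
zero jumps.

Fix $\zeta\in\X\setminus N$. As a function of $z$, the kernel $\kappa\sigma$ is smooth on
$\X\setminus\{\zeta\}$. Let $s$ and $t$ be the values of one local coordinate at $\zeta$ and $z$. Since
$\varrho$ is an immersion, $\delta^2/|s-t|^2$ is smooth and positive, and \eqref{Log} gives
$$\kappa\sigma=\frac{ds}{s-t}+O(1)\quad\text{as }t\to s.$$
Let $\eta$ be a smooth $(1,0)$-form on $\X$. Apply Stokes' formula in $z$ outside a shrinking disc about
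$\zeta$, and use $\db_z\kappa=\Lambda$:
$$\Bigl(\int_z\kappa\,d\eta\Bigr)\sigma(\zeta)
=2\pi i\,\eta(\zeta)+\Bigl(\int_z\eta\wedge\Lambda\Bigr)\sigma(\zeta).$$
Multiply by $\phi(\zeta)/2\pi i$ and integrate in $\zeta$. Fubini's theorem applies by
Lemma~\ref{Singularity}, and yields
$$\int_\X I[\phi]\,d\eta=\int_\X\eta\wedge\bigl(\phi-L[\phi]\bigr).$$
This is \eqref{Formula} in the sense of distributions. Thus $\db I[\phi]$ is smooth, and so is $I[\phi]$, by
Weyl's lemma for $\db$.

(iii) If $u$ has zero jumps, then $L[\db u]=0$ by \eqref{Residues}, because $\Lambda$ is a polynomial of
degree $d-3$ in $\zeta$. Conversely, if $L[\db u]=0$, then $u-I[\db u]$ is holomorphic by \eqref{Formula}.
It is therefore constant, and $u$ has zero jumps by (ii).
\end{proof}

\section{Formulas for the Hodge operators.}\label{Decomposition}

Let $f_1,\dots,f_r$ be smooth functions on $\X$ whose $r\times r$ matrix of jumps is invertible. For example,
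one can take the functions of \cite{HP2}, supported near paths from $p_1^{(\nu)}$ to $p_2^{(\nu)}$ that avoid the
rest of $N$. By Theorem~\ref{Homotopy}(iii) the forms $e_\nu=L[\db f_\nu]$ are linearly independent. After
a linear change of the $f_\nu$ we may assume that the $e_\nu$ are orthonormal. Put
\begin{equation}\label{a}
a_\nu[\phi]=\langle L[\phi],e_\nu\rangle,
\end{equation}
and define, as in \cite{HP2},
\begin{equation}\label{Cal}
\cL[\phi]=L[\phi]-\sum_\nu a_\nu[\phi]\,e_\nu,\qquad
\cI[\phi]=I\Bigl[\phi-\sum_\nu a_\nu[\phi]\,\db f_\nu\Bigr]+\sum_\nu a_\nu[\phi]\,f_\nu.
\end{equation}

\begin{proposition}\label{Curve}
For every $\phi\in\E^{(0,1)}(\X)$,
\begin{itemize}
\item[(i)] $\phi=\db\cI[\phi]+\cL[\phi]$;
\item[(ii)] $\phi$ is $\db$-exact iff $\cL[\phi]=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Item (i) is \eqref{Formula} for the form $\phi-\sum a_\nu[\phi]\db f_\nu$. It shows that $\phi$ is exact if
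$\cL[\phi]=0$. Conversely, let $\phi=\db u$, and choose numbers $b_\nu$ such that $u-\sum b_\nu f_\nu$ has zero
jumps. By Theorem~\ref{Homotopy}(iii), $L[\phi]=\sum b_\nu e_\nu$. Hence $a_\nu[\phi]=b_\nu$ and $\cL[\phi]=0$.
\end{proof}

\begin{theorem}\label{Main}
Let $\X$ be a smooth connected projective curve, and let $\cI$, $\cL$ be given by \eqref{a} and \eqref{Cal}.
Let $\omega_1,\dots,\omega_g$ be a basis of holomorphic forms with
$i\int_\X\omega_j\wedge\bar\omega_k=\delta_{jk}$. Then for every $\phi\in\E^{(0,1)}(\X)$
\begin{align}
H_1[\phi]&=-i\sum_{j=1}^g\Bigl(\int_\X\phi\wedge\omega_j\Bigr)\bar\omega_j,\label{H}\\
R_1[\phi]&=\cI\bigl[\phi+(\cL-H_1)[\phi]\bigr]+\mathrm{const}.\label{R}
\end{align}
The shorter formula $R_1[\phi]=\cI\bigl[\phi-H_1[\phi]\bigr]+\mathrm{const}$ also holds.
\end{theorem}

The factors $\pm i$, which make the scalar product positive, are suppressed in \cite{HP2}.

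\begin{proof}
Equality \eqref{H} is the expansion of an orthogonal projection in the orthonormal basis $\{\bar\omega_j\}$.
By Proposition~\ref{Curve}, $\db\cI[\psi]=\psi$ for every exact form $\psi$. The form
$(\cL-H_1)[\phi]=\db\bigl(R_1[\phi]-\cI[\phi]\bigr)$ is exact, so
$$\db\cI\bigl[\phi+(\cL-H_1)[\phi]\bigr]=\phi-\cL[\phi]+(\cL-H_1)[\phi]=\db R_1[\phi].$$
Holomorphic functions on $\X$ are constant, and \eqref{R} follows. For the shorter formula take
$\psi=\phi-H_1[\phi]$.
\end{proof}

\noindent{\bf Remark.}
Equality \eqref{Hodge} was used only to know that $\psi=\phi-H_1[\phi]$ is exact, and this also follows from
Theorem~\ref{Homotopy}. Consider the functional $A\mapsto\int_\X A\sigma\wedge\psi$ on homogeneous polynomials of
degree $d-3$. It vanishes when $A\sigma$ is holomorphic, so it is a linear combination of the residues in
\eqref{Residues}. It therefore equals $A\mapsto\int_\X A\sigma\wedge\db u$ for a function $u$ with suitable jumps.
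Then $L[\psi-\db u]=0$, and $\psi$ is exact by \eqref{Formula}.

\section{The uncorrected coefficients.}\label{Printed}

This section is not needed for Theorem~\ref{Main}; it justifies the definition \eqref{a}. Let
$\tilde\cI$ and $\tilde\cL$ be the operators \eqref{Cal} formed with the coefficients
$\langle\phi,e_\nu\rangle$ printed in \cite{HP2}. Let $\Pi$ be the orthogonal projection onto the span of the
$e_\nu$, so that $\cL=(1-\Pi)L$ and $\tilde\cL=L-\Pi$.

\begin{proposition}\label{Error}
\begin{itemize}
\item[(i)] We have $\db\,\tilde\cI\,(1+\tilde\cL-H_1)=\db R_1+\Pi LH_1$. Thus \eqref{R} holds for
$\tilde\cI,\tilde\cL$ iff $\Pi LH_1=0$, in particular if $r=0$ or $g=0$. In all cases
$$R_1[\phi]=\tilde\cI\bigl[\psi+\tilde\cL[\psi]\bigr]+\mathrm{const},\qquad\psi=\phi-H_1[\phi].$$
\item[(ii)] If $r\geq1$ and $g\geq1$, then $\Pi LH_1\neq0$ for some $Q$ satisfying \eqref{Q}.
\end{itemize}
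\end{proposition}

\begin{proof}
(i) By Theorem~\ref{Homotopy}, $L\db I=0$. Hence $L^2=L$ and $L\Pi=\Pi$. The forms
$e_\nu=\db(f_\nu-I[\db f_\nu])$ are exact, so $\Pi H_1=0$. Proposition~\ref{Curve}(ii) gives $\cL=\cL H_1$. Therefore
$$\tilde\cL^2=L-\Pi L=(1-\Pi)LH_1=\tilde\cL H_1-\Pi LH_1.$$
As in Proposition~\ref{Curve}(i) we have $\db\tilde\cI=1-\tilde\cL$, and consequently
$$\db\,\tilde\cI\,(1+\tilde\cL-H_1)=1-H_1-\tilde\cL^2+\tilde\cL H_1=1-H_1+\Pi LH_1.$$
Applying this to $\psi$, for which $H_1[\psi]=0$, gives the last assertion.

(ii) Start with any $Q$, and put $\phi_1=\bar\omega_1$, $\phi_2=\db f_1$. Then $L[\phi_1]\neq0$ because $\phi_1$
is not exact, and $L[\phi_2]=e_1\neq0$. By \eqref{IL}, neither of the linear functionals
$A\mapsto\int_\X A\sigma\wedge\phi_m$, $m=1,2$, vanishes identically in degree $d-3$. Choose $A$ on which both are
nonzero. For real $t$ the triple
$$Q^t=Q+tA(\zeta)\,(\zeta-z)\times(z_0,0,0)$$
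again satisfies \eqref{Q}. In \eqref{Lambda} only the term $k=0$ changes. By Lagrange's identity it changes by
$-tA(\zeta)\db\chi$, where $\chi=|z_0|^2/|z|^2$. So the corresponding operator is
$$L^t[\phi]=L[\phi]+\frac t{2\pi i}\Bigl(\int_\X A\sigma\wedge\phi\Bigr)\db\chi.$$
Since $\Cu$ is not a line, $\chi$ is nonconstant on $\X$, and $\db\chi\neq0$. Hence
$\langle L^t[\bar\omega_1],L^t[\db f_1]\rangle$ is a polynomial in $t$ of degree exactly two. For every $t$
that is not a root, the operators built from $Q^t$ satisfy $\Pi LH_1[\bar\omega_1]\neq0$.
\end{proof}

\end{document}
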